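# Contraction and ramification in Sidki's hierarchy: a sharp decidability threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bondarenko and Nekrashevych proved that a finitely generated self-similar group has a post-critically finite limit space exactly when it consists of bounded automata, and that such a group is always contracting. We determine how far this theorem extends as an effective criterion. For automata of activity degree $d$, over any fixed alphabet with at least two letters, contraction is decidable if $d\le1$ and undecidable if $d\ge2$. The same threshold holds for the degree-$d$ analogue of post-critical finiteness. The main step is the construction of a contracting group of linear activity with undecidable order problem. This settles the order problem for linear activity, left open by Bartholdi, Godin, Klimann and Picantin.

## 1. Introduction

Let $X$ be a finite alphabet with $|X|\ge2$. Automorphisms of the tree $X^*$ act on the right. Sections are defined by $(vw)^g=v^gw^{g|_v}$, so that
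$$(gh)|_v=g|_v\,h|_{v^g}.$$
An *automaton* is a finite set $S\subset\operatorname{Aut}X^*$ closed under sections. It is given by its Moore diagram, which has an edge $s\to s|_x$ with input $x$ and output $x^s$ for all $s\in S$, $x\in X$.

A group $G\le\operatorname{Aut}X^*$ is *self-similar* if it is closed under sections. It is *contracting* if, moreover, some finite set contains all sufficiently deep sections of each element. The smallest such set is the *nucleus* $\mathcal N$. A contracting group has a limit space, which is a quotient $\pi:X^{-\omega}\to\mathcal J_G$ with *tiles* $\mathcal T_v=\pi(X^{-\omega}v)$.

Sidki's group $\mathcal P_d$ consists of the finite-state automorphisms with $O(n^d)$ nontrivial sections on level $n$ [S]. For $d=0,1,2$ they are called *bounded*, *linear* and *quadratic*. We write $\mathcal P_{-1}$ for the locally finite group of finitary automorphisms.

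### Previous results

The main theorem of [BN] says that a finitely generated self-similar group $G$ has a post-critically finite (p.c.f.) limit space if and only if $G\le\mathcal P_0$. Here p.c.f. means that distinct tiles of one level have finite intersection. In particular, bounded automata generate contracting groups, and the p.c.f. property can be read off any generating automaton.

The strongest extension I know is due to Nekrashevych [N2, Theorem 5.1]. A finitely generated self-similar subgroup of $\mathcal P_d$ is contracting if and only if a groupoid generated by the cycles of its automaton is finite. A contracting group lies in some $\mathcal P_d$ if and only if its tile has countable boundary. The limit spaces of these contracting groups have conformal dimension at most one [MNZ, Theorem 6.1]. The groupoid criterion confirms contraction when it holds, but gives no stopping rule when it fails.

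On the algorithmic side, the following was known.

* For bounded automorphisms, finiteness of the order and conjugacy in $\operatorname{Aut}X^*$ are decidable [BBSZ]. So is finiteness of finitely generated subgroups of $\mathcal P_0$ [BW, DRW, B].
* The order problem is undecidable for general automaton groups [G], even contracting ones [BM]. These results do not cover polynomial activity. The linear case is stated as open in [BGKP].

### Results

Write $Z^{(k)}$ for the $k$-th Cantor–Bendixson derivative of a space $Z$. Call $G$ **$d$-ramified** if it is contracting and $(\mathcal T_u\cap\mathcal T_v)^{(d+1)}=\varnothing$ for all distinct words $u,v$ of equal length. Thus $0$-ramified means p.c.f.

In §2 we attach to each automaton $S\subset\mathcal P_d$ a computable finite list of finitely generated subgroups of $\mathcal P_{d-1}$, its *local groups*.

**Theorem 1.** *Let $d\ge0$. A finitely generated self-similar group is $d$-ramified if and only if it lies in $\mathcal P_d$ and the local groups of some (equivalently, any) generating automaton are finite.*

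For $d=0$ the local groups are automatically finite, and this is the theorem of [BN]. Theorem 1 is a degree-by-degree refinement of [N2]. The main new results are the next two.

**Theorem 2.** *Fix $X$ and $d\ge0$, and consider the following problems.*

1. *Given an automaton $S\subset\mathcal P_d$ over $X$, is $\langle S\rangle$ contracting?*
2. *Given any automaton $S$ over $X$, is $\langle S\rangle$ $d$-ramified?*

*Both are decidable if $d\le1$. Both are $\Sigma_1$-complete, hence undecidable, if $d\ge2$. For contracting groups generated by automata $S\subset\mathcal P_d$, the size of the nucleus is bounded by a computable function of $|S|$ if and only if $d\le1$.*

**Theorem 3.** *Over every alphabet $X$ there is a linear automaton generating a contracting group $G$ for which both of the following are undecidable:*

1. *whether a given element of $G$ has finite order;*
2. *whether two given elements of $G$ are conjugate in $\operatorname{Aut}X^*$.*

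By [BBSZ], the degree in Theorem 3 is optimal.

As in [BM], we store counters as exponents of group elements and compute by passing to first-return maps, a device that also underlies [BBSZ]. In [BM] an exponent is doubled by letting a state reproduce itself at several letters, which forces exponential activity. Our new ingredient is a universal machine that never copies a register, and only cuts registers in half and redistributes the halves (§5). Such a machine can be run by one odometer and one linear state of finite order (§6).

## 2. Local groups

Products, inverses and equality of finite-state automorphisms are computable. A *cycle* of an automaton means a simple directed cycle of its Moore diagram, other than a loop at $1$. Parallel edges count as different edges. We use the following criterion from [S].

> **Sidki's criterion.** An automaton lies in $\mathcal P_d$ if and only if its cycles are pairwise vertex-disjoint and no directed path meets more than $d+1$ of them.

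In that case every strongly connected component is a cycle or a single vertex.

For a self-similar group $G$, let $R(G)$ be the set of $g\in G$ such that $g|_w=g$ for some nonempty word $w$.

**Lemma 4.** *A self-similar group $G$ of finite-state automorphisms is contracting if and only if $R(G)$ is finite. Its nucleus is then the set of sections of elements of $R(G)$.*

*Proof.* Every section of an element $g\in R(G)$ occurs at arbitrarily deep levels of $g$, so it must belong to the nucleus. Conversely, suppose $g\in G$ has $m$ distinct sections and $|v|\ge m$. The path from $g$ with input $v$ repeats a state, so $g|_v$ is a section of an element of $R(G)$. ∎

Let $S\subset\mathcal P_d$ be an automaton and $G=\langle S\rangle$. Adjoining inverses, assume $S=S^{-1}$. Let $L\ge1$ be a common multiple of the lengths of the cycles. If $s$ lies on a cycle, there is exactly one $u_s\in X^L$ with $s|_{u_s}=s$. Any other $w\in X^L$ leads out of that cycle permanently, so $s|_w\in\mathcal P_{d-1}$ by Sidki's criterion.

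Define a graph $\Lambda$ with vertex set $X^L$. For each $s$ on a cycle, it has an edge labelled $s$ from $u_s$ to $(u_s)^s$. The edge labelled $s^{-1}$ is its reverse. The label of a path is the product of its edge labels. By the product rule, the label $g$ of a path from $u$ to $u'$ satisfies
$$u^g=u',\qquad g|_u=g,\qquad g|_w\in\mathcal P_{d-1}\quad(w\in X^L\setminus\{u\}).\tag{1}$$

Let $K_u$ be the group of labels of closed paths at $u$. A spanning tree of the component of $u$ gives a computable finite generating set.

For $g\in K_u$, let $\bar g$ be obtained from $g$ by replacing its section at $u$ by $1$, keeping its action on $X^L$ and its other sections on that level. By (1), $g\mapsto\bar g$ is a homomorphism $K_u\to\mathcal P_{d-1}$. It is injective: if $\bar g=1$, then $g$ fixes $X^L$ and its sections on that level are $1$ or $g$, so $g=1$ by induction on the level. The images $\bar K_u\cong K_u$ are the **local groups** of $S$.

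The following is Nekrashevych's criterion [N2] in the form we need.

**Proposition 5.** *The group $G$ is contracting if and only if all $K_u$ are finite. In that case $K_u\subset\mathcal N$ for all $u$, and $\mathcal N$ is computable from $S$.*

*Proof.* We claim that $R(G)$ is the set of labels of paths in $\Lambda$, including empty paths. One inclusion is (1).

For the other, let $g|_w=g$ with $w$ nonempty, and write $g=s_1\cdots s_m$ with $s_i\in S$. The map
$$(s_i)_{i=1}^m\longmapsto(s_i|_{w_i})_{i=1}^m,\qquad w_i=w^{s_1\cdots s_{i-1}},$$
sends the finite set of $m$-tuples in $S$ with product $g$ to itself. So it has a periodic point. Its $j$-th iterate is the same map with $w$ replaced by $w$ repeated $j$ times.

After changing the tuple and repeating $w$, we may therefore assume that $L$ divides $|w|$ and that $s_i|_{w_i}=s_i$ for all $i$. Delete the factors equal to $1$. Each remaining $s_i$ lies on a cycle, and $w_i$ is a repetition of $u_{s_i}$. Since $w_{i+1}=(w_i)^{s_i}$, the edges labelled $s_i$ form a path in $\Lambda$ with label $g$. This proves the claim.

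The labels of paths from $u$ to $u'$, if there are any, form a coset of $K_u$. Now apply Lemma 4. ∎

## 3. Proof of Theorem 1

Elements of a contracting group are finite-state. A finitely generated self-similar group of finite-state automorphisms is generated by an automaton. By Proposition 5, it remains to prove the following.

**Proposition 6.** *A contracting group $G$ is $d$-ramified if and only if $G\le\mathcal P_d$.*

*Proof.* We use these standard facts ([BN, §3], [N1, Chapter 3]). The space $\mathcal J_G$ is metrizable, and $\pi$ is continuous and finite-to-one. Two sequences have the same image if and only if they are the input and output of a left-infinite path in the Moore diagram of $\mathcal N$.

Let $\Omega_g$ be the compact space of left-infinite paths in $\mathcal N$ ending at $g$. Write $\operatorname{in}(\gamma)$ for the input of a path $\gamma$. Then
$$\mathcal T_u\cap\mathcal T_v=\bigcup_{g\in\mathcal N,\ u^g=v}\pi\big(\operatorname{in}(\Omega_g)\,u\big).$$
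The map $\operatorname{in}$ is at most $|\mathcal N|$-to-one, because two paths with the same input coincide from any position at which they meet.

A continuous finite-to-one map $F$ from a compact metrizable space $Z$ to a metrizable space satisfies $F(Z^{(1)})=F(Z)^{(1)}$. Indeed, a sequence of distinct points has infinitely many images, and a convergent sequence of distinct images has a convergent subsequence of preimages. Hence $F(Z^{(k)})=F(Z)^{(k)}$ for all $k$. Derivatives also commute with finite unions, and every $g\ne1$ moves some word. So $G$ is $d$-ramified if and only if
$$\Omega^{(d+1)}=\varnothing,\qquad\text{where }\Omega=\bigsqcup_{g\in\mathcal N\setminus\{1\}}\Omega_g .$$

If two cycles of $\mathcal N$ share a vertex, then $\Omega$ contains a Cantor set, and also $\mathcal N\not\subset\mathcal P_d$.

Suppose instead that the cycles are disjoint. For a cycle $C$, let $\operatorname{ht}(C)$ be the largest number of other cycles met by a path ending in $C$. Far enough to the left, each $\gamma\in\Omega$ winds around a single cycle $C(\gamma)$. If $\gamma'\neq\gamma$ is sufficiently close to $\gamma$, then $C(\gamma')$ is a different cycle from which $C(\gamma)$ can be reached. Conversely, every such cycle equals $C(\gamma')$ for paths $\gamma'$ arbitrarily close to $\gamma$. By induction on $k$,
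$$\Omega^{(k)}=\{\gamma:\operatorname{ht}(C(\gamma))\ge k\}.$$

By Sidki's criterion, $\Omega^{(d+1)}=\varnothing$ if and only if $\mathcal N\subset\mathcal P_d$. This is equivalent to $G\le\mathcal P_d$, since all deep sections of each element of $G$ lie in $\mathcal N$. ∎

## 4. The decidable cases

The next proposition is known ([DRW, B], extending [BW]). We include a short proof in the spirit of [BW].

**Proposition 7.** *Given a finite set $B\subset\mathcal P_0$, one can decide whether $\langle B\rangle$ is finite.*

*Proof.* For an orbit $O\subset X^n$, take the graph on $O$ with an edge $v\to v^s$ labelled $s|_v$ for all $v\in O$, $s\in B$. Contract all edges labelled $1$, deleting those that are loops, and call the result $\Delta(O)$. It is connected, its labels lie in a fixed finite set, and its number of edges is bounded independently of $O$. So only finitely many isomorphism types occur.

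Define the *lift* of a labelled graph as follows. Its vertices are the pairs $(p,x)$, with $p$ a vertex and $x\in X$. Each edge $p\to p'$ labelled $s$ gives edges $(p,x)\to(p',x^s)$ labelled $s|_x$.

The orbits $O'\subset OX$ are the components of the lift of the uncontracted graph. An edge labelled $1$ lifts to edges $(p,x)\to(p',x)$ labelled $1$. Hence these orbits also correspond to the components of the lift of $\Delta(O)$. The ratio $|O'|/|O|$ is the covering degree of the component, and contracting its edges labelled $1$ gives $\Delta(O')$.

Starting from the root, we can thus compute the finite directed graph of all types that occur, with edges weighted by covering degrees. The orbit sizes are the products of weights along paths from the initial type. They are bounded if and only if no closed path contains a weight greater than $1$.

Finally, a finitely generated group acting faithfully with bounded orbits is finite, since it has only finitely many homomorphisms to a given finite symmetric group. ∎

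The local groups of a linear automaton lie in $\mathcal P_0$. So Propositions 5 and 7 decide problem 1 of Theorem 2 for $d\le1$. For problem 2, first test $S\subset\mathcal P_d$ by Sidki's criterion and then use Theorem 1. There are finitely many automata of each size over $X$, so computing the nuclei of the contracting ones gives a computable bound.

For every $d$, both problems are in $\Sigma_1$, since finiteness of the local groups can be confirmed by enumerating their elements.

## 5. Splitting machines

A *splitting machine* has a finite set $Q$ of states, a halting state $\dagger\in Q$, and eight integer registers indexed by $I=\{0,\dots,7\}$. A configuration is a pair $(q,n)\in Q\times\mathbb Z^I$. It has eighteen *pieces*:
$$\lfloor n_i/2\rfloor,\quad\lceil n_i/2\rceil\quad(i\in I),\qquad +1,\qquad-1.$$

For each $q\neq\dagger$ and each parity vector $\varepsilon\in\{0,1\}^I$, the program specifies a next state and a destination register for each of the eighteen pieces. A step from $(q,n)$ uses $\varepsilon=n\bmod2$. The new content of a register is the sum of the pieces sent to it. In particular, $\sum_i n_i$ never changes.

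For $k\ge0$ put $n^{(k)}=(-1-2^k,\,1,\,2^k,\,0,\dots,0)$.

**Lemma 8.** *There is a splitting machine with a state $q_0\ne\dagger$ such that:*

1. *the set $\mathcal H$ of those $k$ for which it halts from $(q_0,n^{(k)})$ is $\Sigma_1$-complete;*
2. *both halves of register $0$ are always sent to register $0$;*
3. *every step entering $\dagger$ sends all pieces to register $0$.*

*Proof.* By Minsky's theorem [M], there is a two-counter machine for which the set of $k$ such that it halts from counter values $(0,k)$ is $\Sigma_1$-complete. Its instructions are increments, zero tests, and decrements of nonzero counters.

Unless stated otherwise, halves return to their own register and the pieces $\pm1$ go to register $0$. A splitting machine can branch on parities and perform these operations:

* $\mathrm{inc}(y)$: send the piece $+1$ to register $y$;
* $\mathrm{move}(x\to y)$: send both halves of $x$ to $y$;
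* $\mathrm{half}(x\to y)$, for even $x$: send one half of $x$ to $y$.

Represent counter values $k_1,k_2$ by the contents $2^{k_1},2^{k_2}$ of registers $1,2$. A zero test becomes a parity test, and a decrement becomes $\mathrm{half}(x\to0)$.

An increment must double a register $x$ containing $2^j$. Use three further registers $y,x',y'$, initially zero, and run the following routine.

* (a) Do $\mathrm{inc}(y)$.
* (b) While $x$ and $y$ are both even, do $\mathrm{half}(x\to x')$ and $\mathrm{half}(y\to y')$.
* (c) Record the parity of $y$ in the state. Then do $\mathrm{move}(x'\to x)$ and $\mathrm{move}(y'\to y)$.
* (d) If the recorded parity is odd, return to (a). Otherwise do $\mathrm{move}(x\to0)$, then $\mathrm{move}(y\to x)$, and finish.

Stage (b) terminates and preserves $x+x'$ and $y+y'$. So (c) restores the values held before (b). The recorded parity is even exactly when $2^{j+1}$ divides the restored value of $y$. As $y$ runs through $1,2,3,\dots$, this first happens at $y=2^{j+1}$. The routine therefore ends with $x=2^{j+1}$ and $y=x'=y'=0$.

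When the two-counter machine halts, send all pieces to register $0$ and enter $\dagger$. ∎

Fix this machine, and let $e_i$ denote the standard basis vectors. By (2), the run from $(q_0,n^{(k)}+4e_0)$ differs from the run from $(q_0,n^{(k)})$ only in that register $0$ is larger by $4$ at all times. If $k\in\mathcal H$, then by (3) these runs end at $(\dagger,4e_0)$ and $(\dagger,0)$, respectively.

## 6. Simulation by a linear automaton

We first work over a large alphabet $Y$. The *root permutation* of an automorphism is its action on $Y$. We identify a permutation of $Y$ with the automorphism that has this root permutation and trivial first-level sections. In all definitions below, first-level sections that are not listed are trivial.

### 6.1. The alphabet

Choose a finite elementary abelian $2$-group $E$ and an injection
$$\kappa:(Q\setminus\{\dagger\})\times\{0,1\}^I\to E\setminus\{0\}.$$
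Put
$$V=(\mathbb Z/4)^I\oplus E,\qquad Y=(\mathbb Z/64)\times V.$$
Integer vectors are regarded as elements of $V$ by reduction modulo $4$. Call $\{c\}\times V$ *column* $c$. Let $\lambda$ be the automorphism of $V$ that fixes $E$ and sends $e_i$ to $e_{i+1\bmod8}$.

Define the following permutations of $Y$. Each fixes all letters not mentioned.

* $\sigma$ sends $(c,v)$ to $(c+1,v)$ for all $c,v$.
* $\theta_c$ exchanges $(c,v)$ and $(c+32,v)$ for all $v$.
* $\tau_t$, for $t\in V$, sends $(63,v)$ to $(63,v+t)$.
* $f$ sends $(c,v)$ to $(c+4,v)$ when $c\equiv1\pmod4$, and sends $(63,v)$ to $(63,\lambda(v))$.

These permutations generate a $2$-group $W$. Indeed, they permute the columns preserving congruence modulo $2^j$ for each $j\le6$. Such permutations of $\mathbb Z/64$ form the automorphism group of a binary tree of depth $6$. On the second coordinate they act through $V\rtimes\langle\lambda\rangle$. So $W$ lies in a wreath product of two $2$-groups.

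Let $\mathcal W\le\operatorname{Aut}Y^*$ be the compact group of automorphisms all of whose sections have root permutation in $W$. All automorphisms in this section belong to $\mathcal W$. Let $F\le\mathcal W$ be the finite subgroup of elements whose second-level sections are trivial.

### 6.2. The registers

Let $a$ have root permutation $\theta_1\tau_{e_0}$ and section $a|_{(33,0)}=a$. For all $m\in\mathbb Z$,
$$a^m|_{(1,0)}=a^{\lfloor m/2\rfloor},\qquad a^m|_{(33,0)}=a^{\lceil m/2\rceil},\tag{2}$$
and the other first-level sections of $a^m$ are trivial. On words in these two letters $a$ is the binary odometer, so it has infinite order.

For $i\in I$ put $a_i=f^{-i}af^i$. Its root permutation is $\theta_{4i+1}\tau_{e_i}$, and its only nontrivial first-level section is $a$, at $(4i+33,0)$. The $a_i$ act on disjoint sets of columns, except that all of them translate column $63$, with trivial sections there. Hence they commute.

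For $n\in\mathbb Z^I$ and $\varepsilon=n\bmod2\in\{0,1\}^I$, put
$$A(n)=\prod_{i\in I}a_i^{n_i},\qquad\Theta_\varepsilon=\prod_{i\in I}\theta_{4i+1}^{\varepsilon_i}.$$
The root permutation of $A(n)$ is $\Theta_\varepsilon\tau_n$.

Assign the eighteen pieces to columns by
$$m_{4i+1}=\lfloor n_i/2\rfloor,\qquad m_{4i+33}=\lceil n_i/2\rceil,\qquad m_2=1,\qquad m_{34}=-1,$$
and put $m_c=0$ for the remaining columns. By (2), $A(n)|_{(c,0)}=a^{m_c}$ when $c\equiv1\pmod4$. All other first-level sections of $A(n)$ are trivial.

### 6.3. The program

Fix $q\ne\dagger$ and $\varepsilon\in\{0,1\}^I$. Let $D(c)\in I$ be the destination prescribed for the piece in column $c$. Put $D(c)=0$ if no piece is assigned to that column. In particular $D(0)=D(63)=0$.

Let $\rho_{q,\varepsilon}$ have trivial root permutation and sections
$$\rho_{q,\varepsilon}|_{(c,0)}=f^{D(c)-D(c+1)}\qquad(c\in\mathbb Z/64).$$
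Its sections in column $63$ are trivial. Define elements of $F$ by
$$p(q,\varepsilon)=\Theta_\varepsilon\,\theta_2\,\rho_{q,\varepsilon}\,\tau_{\kappa(q,\varepsilon)-\varepsilon}\,\sigma,\qquad p(\dagger,\varepsilon)=1.$$

For a configuration $(q,n)$ with $q\ne\dagger$ and $\varepsilon=n\bmod2$, put
$$t(q,n)=(n-\varepsilon)+\kappa(q,\varepsilon)\in V.$$
This element has order exactly $2$. It determines $q$, $\varepsilon$ and $n\bmod4$, hence the parities and destinations of all pieces. So it determines the state $q'$ and the parity vector $\varepsilon'$ of the next configuration. We may therefore define $\varphi:V\to F$ by
$$\varphi(t(q,n))=p(q',\varepsilon'),$$
with $\varphi(v)=1$ for all other $v$. In particular $\varphi(0)=1$.

Let $b$ have root permutation $\theta_2$ and sections
$$b|_{(0,0)}=b,\qquad b|_{(2,0)}=a,\qquad b|_{(34,0)}=a^{-1},\qquad b|_{(63,v)}=\varphi(v)\quad(v\in V).$$

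**The element $b$ has finite order.** Indeed, for $M=2|F|$ the element $b^M$ fixes the first level. Its sections there are trivial except for $b^M|_{(0,0)}=b^M$. Thus $b^M=1$.

The set
$$S_*=\{a^{\pm1},b^{\pm1}\}\cup F$$
is an automaton. Its only cycles are the loops at $a^{\pm1}$ and $b^{\pm1}$, and $S_*\subset\mathcal P_1$. Encode each configuration by
$$g(q,n)=b\,A(n)\,p(q,n\bmod2)\in\langle S_*\rangle .$$

### 6.4. One step of the computation

**Lemma 9.** *Let $(q',n')$ be the successor of $(q,n)$, and put $g=g(q,n)$ and $t=t(q,n)$. Then $g$ has root permutation $\tau_t\sigma$, all of whose orbits have length $128$. Moreover,*
$$g^{128}|_{(0,0)}=g(q',n'),\qquad g^{128}|_{(0,v)}=\varphi(v)\varphi(v+t)\quad(v\notin\{0,t\}).$$

*Proof.* The permutations $\theta_2$, $\Theta_\varepsilon$ and $\tau_n$ have disjoint supports, and the first two square to $1$. So $bA(n)\Theta_\varepsilon\theta_2$ has root permutation $\tau_n$. Its sections are $b$ at $(0,0)$, $a^{m_c}$ at $(c,0)$ for $1\le c\le62$, and $\varphi(v)$ at $(63,v)$. The others are trivial.

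Multiplying by $\rho_{q,\varepsilon}\tau_{\kappa(q,\varepsilon)-\varepsilon}\sigma$, we find that $g$ has root permutation $\tau_t\sigma$ and sections
$$
\begin{aligned}
g|_{(0,0)}&=b\,f^{-D(1)},\\
g|_{(c,0)}&=a^{m_c}f^{D(c)-D(c+1)}\qquad(1\le c\le62),\\
g|_{(63,v)}&=\varphi(v),
\end{aligned}\tag{3}
$$
all others being trivial.

Since $t$ has order $2$, the orbit of $(0,v)$ is
$$(0,v),(1,v),\dots,(63,v),\ (0,v+t),\dots,(63,v+t).$$
The section $g^{128}|_{(0,v)}$ is the product of the sections of $g$ at these letters, in this order. For $v\notin\{0,t\}$ it equals $\varphi(v)\varphi(v+t)$. For $v=0$ it equals
$$b\,\Big(\prod_{c=1}^{62}f^{-D(c)}a^{m_c}f^{D(c)}\Big)\,\varphi(0)\,\varphi(t)
=b\,\Big(\prod_{c=1}^{62}a_{D(c)}^{m_c}\Big)\,p(q',\varepsilon').$$
Since $n'_i=\sum_{D(c)=i}m_c$, this is $bA(n')p(q',\varepsilon')=g(q',n')$. ∎

Put
$$g_k=g(q_0,n^{(k)}),\qquad g_k'=g(q_0,n^{(k)}+4e_0).$$

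**Proposition 10.** *If $k\in\mathcal H$, then $g_k$ has finite order and $g'_k$ has infinite order. If $k\notin\mathcal H$, then $g_k$ has infinite order and is conjugate to $g_k'$ in $\mathcal W$.*

*Proof.* In Lemma 9, $g^{128}$ fixes the first level, and its sections at letters of one $g$-orbit are conjugate. Each is therefore conjugate to $g(q',n')$ or to an element of $F$. So $g(q,n)$ has finite order if and only if $g(q',n')$ does.

Suppose $k\in\mathcal H$. The two runs end at $g(\dagger,0)=b$ and $g(\dagger,4e_0)=ba^4$. The first element has finite order. The second fixes $(1,0)$ with section $a^2$, so it has infinite order.

Suppose $k\notin\mathcal H$. By Lemma 9 and induction, the word consisting of $j$ letters $(0,0)$ has a $g_k$-orbit of length $128^j$. So $g_k$ has infinite order.

For conjugacy we use the usual normal form in a wreath product. Given $g\in\mathcal W$, choose a letter $y$ in each orbit on $Y$. If that orbit has length $l$, call $g^l|_y$ its *return*. Let $z\in\mathcal W$ have trivial root permutation and section $(g^i|_y)^{-1}$ at $y^{g^i}$, for $0\le i<l$. Then $z^{-1}gz$ has trivial sections along the orbit, except for the return at its last letter.

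It follows that two elements of $\mathcal W$ are conjugate modulo the stabilizer of level $j+1$ whenever they have the same root permutation and their corresponding returns are conjugate in $\mathcal W$ modulo the stabilizer of level $j$.

At each time the two runs have the same value of $t$. By Lemma 9, the elements encoding them have the same root permutation. They also have the same returns, except at $(0,0)$, where the returns encode the next pair of configurations. Induction on $j$, simultaneously for all times, shows that $g_k$ and $g'_k$ are conjugate modulo every level stabilizer. By compactness they are conjugate in $\mathcal W$. ∎

### 6.5. One quadratic state

Let $h_k$ have trivial root permutation and sections
$$h_k|_{(3,0)}=h_k,\qquad h_k|_{(4,0)}=g_k.$$
Then $h_k^j=1$ if and only if $g_k^j=1$. Since $g_k\in\mathcal P_1$, summing its activity over the levels gives $h_k\in\mathcal P_2$.

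Let $S_k\subset\mathcal P_2$ be the automaton consisting of $S_*$ and all sections of $h_k^{\pm1}$. It is closed under inverses and computable from $k$.

By (2), all sufficiently deep sections of $a^m$ lie in $\{1,a,a^{-1}\}$. Right multiplication by a power of $f$ does not change sections at nonempty words. So by (3), all sufficiently deep sections of $g_k^{\pm1}$ lie in $S_*$. The only cycles of $S_k$ are therefore the following loops and their inverses.

| state $s$ | input letter $y_s$ | output letter |
|---|---|---|
| $a$ | $(33,0)$ | $(1,0)$ |
| $b$ | $(0,0)$ | $(0,0)$ |
| $h_k$ | $(3,0)$ | $(3,0)$ |

## 7. Passing to an arbitrary alphabet

Assume $\{0,1\}\subset X$. We have $|Y|=2^r$ for some $r$. The automorphism group of the binary tree of depth $r$ is a Sylow $2$-subgroup of the symmetric group on its leaves. Since $W$ is a $2$-group, we may identify $Y$ with $\{0,1\}^r$ so that $W$ acts by automorphisms of this tree.

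Encode $y\in Y$ by the word
$$\hat y=1\,0^{r+1}\,1\,y\in X^L,\qquad L=2r+3.$$
The block $0^{r+1}$ occurs exactly once in the cyclic word $\hat y$. Hence

$(*)$ *a cyclic shift of a codeword determines both the codeword and the amount of the shift modulo $L$.*

The prefixes of concatenations of codewords form a subtree $U\subset X^*$. The group $\mathcal W$ acts on $U$ by acting on the encoded letters and leaving the markers $10^{r+1}1$ unchanged. For $g\in\mathcal W$, let $\hat g$ act in this way on the longest prefix of a word that lies in $U$, and leave the remaining letters unchanged.

The set of letters that extend a vertex of $U$ inside $U$ depends only on the length of the vertex. So $g\mapsto\hat g$ is an injective homomorphism $\mathcal W\to\operatorname{Aut}X^*$. It satisfies
$$\hat g|_{\hat y}=\widehat{g|_y},\qquad\hat g|_w=1\quad(w\notin U).$$
Thus $\hat g$ is finite-state if $g$ is, and it is computable from $g$. For $0\le i<L$, the number of nontrivial sections of $\hat g$ on level $jL+i$ is at most $2^r$ times that of $g$ on level $j$. So $g\in\mathcal P_d$ implies $\hat g\in\mathcal P_d$.

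For $S=S_*$ or $S=S_k$, let $\hat S$ be the automaton over $X$ consisting of all sections of the elements $\hat s$, $s\in S$. Then $\hat S_*\subset\mathcal P_1$ and $\hat S_k\subset\mathcal P_2$. These automata contain new states, coming from the interiors of codewords, so we check contraction directly.

**Proposition 11.** *The group $\langle\hat S_*\rangle$ is contracting. The group $\langle\hat S_k\rangle$ is contracting if and only if $k\in\mathcal H$.*

*Proof.* Take a cycle of $\hat S_k$. Follow an infinite path that starts at some $\hat s$, enters this cycle, and stays on it. The path never reaches $1$, so its input is a concatenation of codewords. The corresponding path in $S_k$ never reaches $1$ either, so it ends in one of the loops of §6.5.

Consequently the states on cycles of $\hat S_k$ are exactly the elements
$$\hat s|_z,\qquad s\in\{a^{\pm1},b^{\pm1},h_k^{\pm1}\},$$
where $z$ is a proper, possibly empty, prefix of $\hat y_s$. All cycle lengths divide $L$, so we may use this $L$ to build the graph $\Lambda$ of §2.

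The edge labelled $\hat s|_z$ starts at the cyclic shift of $\hat y_s$ by $|z|$. It ends at the same shift of the codeword of the output letter. By $(*)$ and the table, each component of $\Lambda$ that contains an edge has one of two forms.

* It has two vertices, joined by an edge $\hat a|_z$ and its reverse. Its local groups are trivial.
* It has one vertex, with loops $(\hat s|_z)^{\pm1}$, where $s=b$ or $s=h_k$. Its local group is isomorphic to $\langle\hat s|_z\rangle$.

In the second case $\hat s$ fixes $z$. So $\langle\hat s|_z\rangle$ is a quotient of $\langle s\rangle$, and it is isomorphic to $\langle s\rangle$ when $z$ is empty.

Since $b$ has finite order, Proposition 5 shows that $\langle\hat S_k\rangle$ is contracting if and only if $h_k$ has finite order. By §6.5 and Proposition 10, this means $k\in\mathcal H$. The same argument without $h_k$ shows that $\langle\hat S_*\rangle$ is contracting. ∎

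**Proof of Theorem 3.** Take $G=\langle\hat S_*\rangle$. It is contracting and generated by a linear automaton. Words representing $\hat g_k$ and $\hat g'_k$ are computable from $k$. By Proposition 10, $\hat g_k$ has finite order exactly when $k\in\mathcal H$. If $k\notin\mathcal H$, then $\hat g_k$ and $\hat g'_k$ are conjugate in $\operatorname{Aut}X^*$. If $k\in\mathcal H$, they have different orders and so are not conjugate. ∎

**Proof of Theorem 2.** The cases $d\le1$ and membership in $\Sigma_1$ were proved in §4. Let $d\ge2$. The automaton $\hat S_k\subset\mathcal P_2\subset\mathcal P_d$ is computable from $k$. By Propositions 6 and 11,
$$\langle\hat S_k\rangle\text{ is $d$-ramified}\iff\langle\hat S_k\rangle\text{ is contracting}\iff k\in\mathcal H.$$
So both problems are $\Sigma_1$-complete.

Finally, suppose the size of the nucleus had a computable bound in terms of $|S|$. We could then enumerate each $K_u$ until it either closed under multiplication or exceeded that bound. By Proposition 5 this would decide contraction, a contradiction. ∎
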